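\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WP}{\textsc{Wall Parity}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Shared entanglement, fermions and locally checkable labelings]{Locally Checkable Labelings: Shared Entanglement and Fermions Give a Polynomial Advantage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Locally checkable labelings (LCLs) are the standard benchmark for comparing models of distributed computing. Balliu et al.\ showed that a quantum state shared in advance can speed up an LCL, but their algorithm uses the state only as a source of common random bits. Moradi Kalarde et al.\ showed that networks of fermions produce correlations that networks of qubits cannot, and suggested that fermions might also solve standard distributed problems in fewer rounds. These works leave open whether shared entanglement or fermions give any advantage, for some LCL, over qubit communication with shared randomness.

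We show that both do, and that the advantage is polynomial. We construct an LCL that is solved without error in $O(1)$ rounds of classical communication by $n$ nodes sharing an entangled state that depends only on $n$. The same problem needs $\Omega(n^{1/3})$ rounds of unbounded quantum communication if the shared state is separable, for any constant success probability.

The problem is also solved without error in $O(1)$ rounds, with nothing shared in advance, if the messages may contain fermions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Locally Checkable Labelings}\quad
In the LOCAL model \cite{Linial}, the $n$ nodes of a graph are processors. They exchange messages of unbounded size with their neighbors in synchronous rounds, and then each of them outputs a label. The cost of an algorithm is its number of rounds. A \emph{locally checkable labeling} problem (or LCL) \cite{NS} is a problem on graphs of bounded degree, with finitely many input and output labels, in which an output is correct if and only if it is correct in every ball of some fixed radius. Colorings, maximal matchings and maximal independent sets are examples.

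In the quantum-LOCAL model \cite{GKM}, the processors store and exchange qubits. Le Gall, Nishimura and Rosmanis \cite{LNR} found a problem that takes $O(1)$ quantum rounds and $\Omega(n)$ classical rounds, but its specification is global. Separations by LCLs have proved much harder to find. The first is due to Balliu et al.\ \cite{BCD}, whose problem takes $O(\log n)$ quantum rounds and $\Omega(\log n\cdot\log^{0.99}\log n)$ classical rounds. Flin, Li and Suomela \cite{FLS} then showed that cycles can be $3$-colored with high probability in $O(1)$ quantum rounds, against $\Theta(\log^*n)$ classical rounds.

\vspace{1em}
\noindent\textbf{Shared States and Fermionic Messages}\quad
Quantum mechanics offers two resources that quantum-LOCAL leaves out.

The first is a state that the processors share before the network and its inputs are chosen. Gavoille, Kosowski and Markiewicz \cite{GKM} introduced this resource and distinguished separable states, which provide shared randomness, from entangled states. Balliu et al.\ \cite{BGK} gave an LCL that takes $O(\log n)$ rounds with shared randomness and $\Omega(\sqrt n)$ rounds without it, even in quantum-LOCAL. So shared states help with LCLs. In that example, however, a separable state already gives the speedup.

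The second is the use of fermions as information carriers. Operators on different fermionic modes may anticommute, so a fermionic network is not described by the usual tensor product of local systems. Moradi Kalarde et al.\ \cite{MK} proved that local manipulation of fermions produces correlations that qubits can reproduce only with further communication. They suggested that fermions may also save rounds on standard distributed problems, and named the coloring of cycles as a candidate. By \cite{FLS}, this candidate gives no asymptotic separation for algorithms that succeed with high probability.

This leaves two questions.
\begin{enumerate}
\item \emph{Entanglement versus randomness.} Is there an LCL that quantum-LOCAL solves asymptotically faster with an entangled shared state than with any separable one? The entanglement would have to be of an unusual kind. Entanglement between nearby nodes can be created in a few rounds, and the constraints of an LCL never compare distant outputs.
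\item \emph{Fermions versus qubits.} Is there an LCL that is solved asymptotically faster with fermionic messages than with qubit messages?
\end{enumerate}

The two questions have a common obstacle. Both resources respect causality, and nearly all lower bounds for quantum-LOCAL are derived from causality and independence alone; see \cite{Akbari,CFG}. Two recent bounds go further. One applies to anonymous algorithms that never err \cite{CFG}, and the other to a single one-way round \cite{GL}. The questions above call for a bound that tolerates errors and applies to a growing number of rounds.

\subsection{Results and Discussion}
We answer both questions affirmatively with one LCL, which we call \WP\ (Definition \ref{def:problem}). Its input describes a three-dimensional complex that contains a distinguished surface, the \emph{wall}. The task is to select a set of edges in which the vertices on the wall have odd degree and the other vertices have even degree. There is no promise on the input: the constraint is dropped at any vertex whose neighborhood is malformed.

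\subsubsection{Entanglement versus Randomness}

\begin{thm}\label{thm:main1}
\WP\ has the following properties.
\begin{itemize}
\item With a shared entangled state that depends only on $n$, it is solved with probability $1$ in $O(1)$ rounds, using classical messages of $O(\log n)$ bits.
\item With any shared separable state, every quantum-LOCAL algorithm that solves it with probability at least a fixed $\varepsilon>0$ needs $\Omega(n^{1/3})$ rounds.
\end{itemize}
\end{thm}

The lower bound does not depend on the dimension of the local registers, and it holds when the identifiers are exactly $1,\dots,n$. It comes with an exponentially small bound on the success probability (Theorem \ref{thm:lower}). To our knowledge, no super-constant separation between these two models was known for an LCL.

\subsubsection{Fermions versus Qubits}

\begin{thm}\label{thm:main2}
\WP\ is solved with probability $1$ by a fermionic algorithm in $O(1)$ rounds, with no shared state. With qubits it needs $\Omega(n^{1/3})$ rounds for any constant success probability, even with shared randomness.
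\end{thm}

The exponent for this kind of separation cannot exceed $1/2$. Indeed, the output of a constant-round fermionic algorithm is finitely dependent, and an LCL with a finitely dependent solution can be solved classically in $\tilde O(\sqrt n)$ rounds \cite{BCD}. We do not determine the best exponent. Like the problems of \cite{BCD,BGK}, ours is designed for the purpose of the separation.

\subsubsection{Techniques}
The algorithms prepare a superposition over all edge sets, with amplitudes that change by a prescribed sign when the edges at one vertex are flipped. Fermions hopping along the wall supply this sign, together with an unwanted one. A phase computed in the surrounding three-dimensional bulk cancels the unwanted sign.

These ingredients come from condensed matter theory. The hopping relation is the one behind two-dimensional bosonization \cite{GW,GK,CKR}. The phase is a lattice Chern--Simons term of the kind used by Tsui and Wen \cite{TW}, written with Steenrod's cup-$1$ product \cite{Steenrod}. The shared state is the encoding of fermions of Bravyi and Kitaev \cite{BK}, in the form of Setia et al.\ \cite{SBMW}, applied to the complete graph. That fermionic statistics can be a resource in a network is the insight of \cite{MK}.

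For the lower bound we use an instance with a mirror symmetry and a half-turn symmetry, in which the outputs on a large sphere must have odd parity. We show that a fast algorithm with odd parity would yield a product state of two systems on which the swap has negative expectation. This is impossible for qubits. The reduction truncates a symmetry and studies what remains at the boundary, an idea of Else and Nayak \cite{EN}. It is also close in spirit to the result of Gioia and Wang \cite{GiW} that nonzero momentum requires long-range entanglement. We prove everything that we use from these works.

\vspace{1em}
\noindent\textbf{Organization.}\quad
Section \ref{sec:notation} defines the models and the problem. Section \ref{sec:upper} gives the two algorithms. Section \ref{sec:lower} proves the lower bound and completes the proofs of Theorems \ref{thm:main1} and \ref{thm:main2}.

\section{Notations for networks, algorithms and walls}\label{sec:notation}

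We write $[n]=\{1,\dots,n\}$ and $\ii=\sqrt{-1}$. An \emph{involution} is a Hermitian operator whose square is the identity. The words \emph{node} and \emph{link} refer to the communication graph, while \emph{vertex} and \emph{edge} refer to the complex that it encodes.

A \emph{network} is a graph on $n$ nodes together with an input label at each node, a bijective assignment of identifiers from $[n]$, and a numbering of the links at each node by \emph{ports}. The nodes know $n$. The success probability of an algorithm is its minimum over all $n$-node networks.

\begin{definition}[Qubit algorithm]\label{def:qubit}
In a $T$-round \emph{qubit algorithm}, or quantum-LOCAL algorithm, each node has a work register and one register for each port. All registers are copies of one Hilbert space, of arbitrary dimension, and start in a fixed state $|0\rangle$. Each node first applies a unitary to its registers. In each of the $T$ rounds, the two registers of every link are swapped and each node applies another unitary. Finally each node measures an involution on its registers, and outputs the bit $z$ if the outcome is $(-1)^z$. The operations of a node depend only on $n$, the round, and the node's identifier, input and degree.
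\end{definition}

Private randomness and general measurements are included by purification. We use the usual \emph{light cone property}. Pulled back to the start of the algorithm, the observables of the nodes are commuting involutions. The observable of a node acts only on the nodes within distance $T$, and is determined by that part of the network.

\begin{definition}[Shared state]
An algorithm \emph{with a shared state} specifies, for each $n$, a state with $n$ parts. Part $a$ is given to the node with identifier $a$ at the start. The state does not depend on the network. It is \emph{separable} if it is a mixture of product states.
\end{definition}

Shared randomness is a separable state. Conditioned on one term of the mixture, an algorithm with a separable shared state is an ordinary qubit algorithm, because each node can prepare its own part.

\begin{definition}[Fermionic algorithm]
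In a \emph{fermionic algorithm}, the nodes hold fermionic modes as well as qubits, and all modes are initially empty. Both qubits and modes can be sent along links. A node may apply any unitary on the qubits and modes that it holds, provided that it preserves the parity of the number of fermions.
\end{definition}

If $c_t$ is the annihilation operator of a mode $t$, then $\gamma_t=c_t+c_t^\dagger$ is an involution, and $\gamma_t\gamma_{t'}=-\gamma_{t'}\gamma_t$ for $t\ne t'$.

We now define the problem. The maximum degree is $26$. The input of a node $\sigma$ consists of a \emph{type}, which is a possibly empty subset of the set of \emph{colors} $\{0,1,2,3\}$, and a sign $\epsilon(\sigma)\in\{\pm1\}$. We write types without braces, as in $012$.

\begin{definition}[Simplices]
A node whose type has one element is a \emph{simplex}. A node $\sigma$ of type $\tau$ with $|\tau|\geq2$ is a simplex if
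\begin{itemize}
\item for each $c\in\tau$, it has exactly one neighbor $d_c\sigma$ of type $\tau\setminus\{c\}$, and this neighbor is a simplex;
\item when $|\tau|\ge3$, we have $d_cd_{c'}\sigma=d_{c'}d_c\sigma$ for all distinct $c,c'\in\tau$.
\end{itemize}
Simplices with $|\tau|=1,2,3,4$ are called \emph{vertices}, \emph{edges}, \emph{triangles} and \emph{tetrahedra}. The set of edges is denoted by $E$.
\end{definition}

For each nonempty $\tau'\subseteq\tau$, deleting the other colors in any order gives the same \emph{face} $\sigma_{\tau'}$ of $\sigma$. We say that $\sigma$ \emph{contains} its faces. A face of a face is again a face.

\begin{definition}[Walls and regular vertices]
The \emph{weight} of a triangle $t$ is $\mu(t)=\sum_{\sigma}\epsilon(\sigma)$, where $\sigma$ ranges over the tetrahedra containing $t$. A \emph{wall triangle} is a triangle of type $012$ and weight $\pm2$. A \emph{wall edge} is an edge $e$ that lies in exactly two wall triangles, one of weight $2$ and one of weight $-2$. We denote these by $e^+$ and $e^-$, respectively. For a vertex $v$, let $w(v)=1$ if $v$ lies in a wall triangle, and $w(v)=0$ otherwise.

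A vertex $v$ is \emph{regular} if the following hold.
\begin{enumerate}[(R1)]
\item Every triangle containing $v$ has weight $0$ or is a wall triangle.
\item All three edges of every wall triangle containing $v$ are wall edges.
\item If $w(v)=1$, the wall triangles containing $v$ can be listed cyclically as $t_1,\dots,t_{4k}$, for some $k\geq 1$, so that consecutive triangles share an edge containing $v$.
\end{enumerate}
\end{definition}

\begin{definition}[\WP]\label{def:problem}
Every node $\sigma$ outputs a bit $z_\sigma$. The output is correct if
\begin{equation}\label{eq:constraint}
\sum_{e\in E:\ e\ni v}z_e\equiv w(v)\pmod 2\qquad\text{for every regular vertex }v.
\end{equation}
\end{definition}

Each notion above is determined by the inputs within a constant distance. Hence \WP\ is an LCL.

\section{Entanglement and Fermions: Constantly Many Rounds Suffice}\label{sec:upper}

This section proves the upper bounds. Section \ref{sec:idea} states them and explains the idea. Sections \ref{sec:wall} and \ref{sec:phase} construct the two factors of the amplitude. The algorithms are given in Sections \ref{sec:fermion} and \ref{sec:entangled}.

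\subsection{The two algorithms}\label{sec:idea}

\begin{thm}\label{thm:fermion}
There is an $O(1)$-round fermionic algorithm that solves \WP\ with probability $1$ on every network.
\end{thm}

\begin{thm}\label{thm:entangled}
There is an $O(1)$-round algorithm with a shared state that solves \WP\ with probability $1$ on every network. Each part of the state has $O(n)$ qubits, and each message consists of $O(\log n)$ classical bits.
\end{thm}

In both algorithms each edge $e$ holds one qubit, and its last step is to measure the Pauli operator $X_e$ of that qubit. For $s\in\{0,1\}^E$ and a vertex $v$, let $s^v$ be obtained from $s$ by flipping the bits of the edges that contain $v$. The next lemma describes the state that we need.

\begin{lem}\label{lem:measure}
Let $(\xi_s)_{s\in\{0,1\}^E}$ be unit vectors such that $\xi_{s^v}=(-1)^{w(v)}\xi_s$ for every $s$ and every regular vertex $v$. If all $X_e$ are measured in the state
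\[
\Psi=2^{-|E|/2}\sum_s|s\rangle\otimes\xi_s,
\]
then the outcomes $(-1)^{z_e}$ satisfy \eqref{eq:constraint} with probability $1$.
\end{lem}

\begin{proof}
The operator $\prod_{e\ni v}X_e$ maps $|s\rangle$ to $|s^v\rangle$. For regular $v$ it therefore maps $\Psi$ to $(-1)^{w(v)}\Psi$.
\end{proof}

\begin{example}
Suppose that $v$ lies in four wall triangles $t_1,\dots,t_4$, in this cyclic order, of weights $2,-2,2,-2$. Give each triangle a mode, write $\gamma_j=\gamma_{t_j}$, and associate the operator $\ii\gamma_{e^+}\gamma_{e^-}$ with each wall edge $e$. The four wall edges at $v$ form two opposite pairs. The products over these pairs are
\[
(\ii\gamma_1\gamma_2)(\ii\gamma_3\gamma_4)=-\gamma_1\gamma_2\gamma_3\gamma_4
\qquad\text{and}\qquad
(\ii\gamma_3\gamma_2)(\ii\gamma_1\gamma_4)=\gamma_1\gamma_2\gamma_3\gamma_4 .
\]
So the product of all four operators is $-1$, which is the sign required by Lemma \ref{lem:measure}. To bring the two pairs together inside a longer product, however, we may have to move them past the operators of other edges. This creates a second sign that depends on $s$. The tetrahedra are there to cancel it.
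\end{example}

The exponent of this second sign is
\[
\kappa_v(s)=\begin{cases}\displaystyle\sum_{\text{wall triangles }t\ni v}s(t_{12})&\text{if $v$ has color }0,\\[1ex] 0&\text{otherwise.}\end{cases}
\]

\subsection{Wall operators}\label{sec:wall}

\begin{definition}[Wall operators]\label{def:wall}
Let $(\gamma_t)$ be pairwise anticommuting involutions indexed by the wall triangles. For a wall edge $e$, let $S_e=\ii\gamma_{e^+}\gamma_{e^-}$. For $s\in\{0,1\}^E$ and $\alpha\in\{01,12,02\}$, let
\[
S_\alpha(s)=\prod_{\text{wall edges $e$ of type }\alpha}S_e^{\,s(e)},\qquad S(s)=S_{01}(s)\,S_{12}(s)\,S_{02}(s).
\]
\end{definition}

Each $S_e$ is an involution. Distinct edges of the same type lie in no common triangle, so their operators commute, and $S_\alpha(s)$ is well defined.

\begin{lem}\label{lem:wall}
For every regular vertex $v$ and every $s$, we have $S(s^v)=(-1)^{w(v)+\kappa_v(s)}S(s)$.
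\end{lem}

\begin{proof}
If $w(v)=0$, then no wall edge contains $v$ and $\kappa_v(s)=0$, so there is nothing to prove.

Let $w(v)=1$. The wall edges at $v$ have two possible types $\alpha$ and $\beta$. Each wall triangle at $v$ has one edge at $v$ of each type. By (R2), it shares each of these edges with exactly one other wall triangle, which has the opposite weight. Thus the edge types and the weights both alternate along the cycle in (R3). Number the cycle so that each $t_{2j-1}$ has weight $2$ and shares its edge of type $\alpha$ with $t_{2j}$. The products of the $S_e$ over the wall edges at $v$ of the two types are then
\[
L_\alpha=\prod_{j=1}^{2k}\ii\gamma_{t_{2j-1}}\gamma_{t_{2j}},\qquad
L_\beta=\prod_{j=1}^{2k}\ii\gamma_{t_{2j+1}}\gamma_{t_{2j}},
\]
where $t_{4k+1}=t_1$. The second word is obtained from the first by a cyclic permutation of $2k$ anticommuting letters, and this permutation is odd. Hence $L_\beta=-L_\alpha$. Since $L_\alpha^2=1$, we get $L_\alpha L_\beta=L_\beta L_\alpha=-1$.

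Passing from $s$ to $s^v$ multiplies $S_\alpha(s)$ by $L_\alpha$, which commutes with it, and likewise for $\beta$. We omit the argument $s$ on the right-hand sides below. If $v$ has color $1$, then $S(s^v)=S_{01}L_{01}L_{12}S_{12}S_{02}=-S$. If $v$ has color $2$, then $S(s^v)=S_{01}S_{12}L_{12}L_{02}S_{02}=-S$. If $v$ has color $0$, then
\[
S(s^v)=S_{01}L_{01}S_{12}L_{02}S_{02}.
\]
Up to a scalar, $L_{01}$ is the product of the $4k$ operators $\gamma_t$ with $t\ni v$. So it anticommutes with each of them and commutes with every other $\gamma_t$. By (R2), a letter $\gamma_t$ with $t\ni v$ occurs in $S_{12}$ exactly when $s(t_{12})=1$. Hence $L_{01}S_{12}=(-1)^{\kappa_v(s)}S_{12}L_{01}$, and $S(s^v)=-(-1)^{\kappa_v(s)}S$.
\end{proof}

\subsection{The bulk phase}\label{sec:phase}

We define the phase for all integer-valued functions $s:E\to\Z$. For a triangle $t$ with colors $a<b<c$, let
\[
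B(t)=s(t_{ab})+s(t_{bc})-s(t_{ac}).
\]
Inside a fixed tetrahedron $\sigma$, write $s_{ab}=s(\sigma_{ab})$ and $B_{abc}=B(\sigma_{abc})$. Expanding the definitions gives
\begin{equation}\label{eq:bianchi}
B_{123}=B_{012}-B_{013}+B_{023}.
\end{equation}

\begin{definition}[Bulk phase]
For $s:E\to\Z$, let
\[
\varphi_\sigma(s)=s_{01}B_{123}+2B_{023}\Bigl\lfloor\frac{B_{012}}2\Bigr\rfloor+2B_{013}\Bigl\lfloor\frac{B_{123}}2\Bigr\rfloor,
\qquad
\Phi(s)=\sum_{\text{tetrahedra }\sigma}\epsilon(\sigma)\varphi_\sigma(s).
\]
\end{definition}

\begin{lem}\label{lem:phase}
For every regular vertex $v$ and every $s\in\{0,1\}^E$, we have $\Phi(s^v)\equiv\Phi(s)+2\kappa_v(s)\pmod4$.
\end{lem}

We first show that even changes at a regular vertex have no effect.

\begin{lem}\label{lem:even}
Let $v$ be regular, and let $s,u:E\to\Z$, where $u$ vanishes on all edges not containing $v$. Then $\Phi(s+2u)\equiv\Phi(s)\pmod 4$.
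\end{lem}

\begin{proof}
Let $C_{abc}=u_{ab}+u_{bc}-u_{ac}$. Replacing $s$ by $s+2u$ adds $2C$ to $B$ and adds $C$ to $\lfloor B/2\rfloor$. Hence $\varphi_\sigma(s+2u)-\varphi_\sigma(s)\equiv2D_\sigma\pmod 4$, where
\[
D_\sigma=u_{01}B_{123}+s_{01}C_{123}+B_{023}C_{012}+B_{013}C_{123}.
\]
For a triangle $t$ with colors $a<b<c$, put
\[
f(t)=s(t_{ab})u(t_{bc})+B(t)\bigl(u(t_{ab})+u(t_{bc})\bigr).
\]
We claim that $D_\sigma\equiv\sum_{t\subset\sigma}f(t)\pmod2$, where the sum is over the four triangles of $\sigma$. Both sides are linear in $u$. Modulo $2$ their coefficients are as follows.
\[
\begin{array}{c|c|c}
 & D_\sigma & \sum_{t\subset\sigma}f(t)\\ \hline
u_{01} & B_{023}+B_{123} & B_{012}+B_{013}\\
u_{02} & B_{023} & B_{023}\\
u_{03} & 0 & 0\\
u_{12} & s_{01}+B_{013}+B_{023} & s_{01}+B_{012}+B_{123}\\
u_{13} & s_{01}+B_{013} & s_{01}+B_{013}\\
u_{23} & s_{01}+B_{013} & s_{02}+s_{12}+B_{023}+B_{123}
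\end{array}
\]
The columns agree by \eqref{eq:bianchi} and the congruence $s_{02}+s_{12}\equiv s_{01}+B_{012}$. This proves the claim. Summing over the tetrahedra gives
\[
\Phi(s+2u)-\Phi(s)\equiv2\sum_t\mu(t)f(t)\pmod4 .
\]
If $t$ does not contain $v$, then $f(t)=0$. If $t$ contains $v$, then $\mu(t)$ is even by (R1). So the right-hand side is $0$ modulo $4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
For an edge $e$ with colors $a<b$, let $h(e)=1$ if $e_b=v$, let $h(e)=-1$ if $e_a=v$, and let $h(e)=0$ otherwise. Then $s^v=s+h+2u$ for an integer function $u$ supported on the edges at $v$. By Lemma \ref{lem:even}, $\Phi(s^v)\equiv\Phi(s+h)\pmod4$.

Adding $h$ changes no $B(t)$. Therefore
\[
\Phi(s+h)-\Phi(s)=\sum_{\sigma\ni v}\epsilon(\sigma)\,h_{01}B_{123}.
\]
If $v$ has color $2$ or $3$, then $h_{01}=0$. If $v$ has color $1$, the sum equals $\sum_t\mu(t)B(t)$ over the triangles $t\ni v$ of type $123$, and these have weight $0$ by (R1).

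Let $v$ have color $0$, so that $h_{01}=-1$. By \eqref{eq:bianchi}, we can express $B_{123}$ through the three triangles of $\sigma$ that contain $v$. Triangles at $v$ of types $013$ and $023$ have weight $0$. So the sum equals
\[
-\sum_{\text{wall triangles }t\ni v}\mu(t)B(t)\equiv2\sum_{\text{wall triangles }t\ni v}\bigl(s(t_{01})+s(t_{02})+s(t_{12})\bigr)\pmod4 .
\]
By (R2), each edge of the form $t_{01}$ or $t_{02}$ occurs exactly twice in the last sum. What remains is $2\kappa_v(s)$.
\end{proof}

Lemmas \ref{lem:wall} and \ref{lem:phase} together give the identity on which both algorithms rest.

\begin{corol}\label{cor:gauge}
Let $A(s)=\ii^{\Phi(s)}S(s)$. Then $A(s^v)=(-1)^{w(v)}A(s)$ for every $s\in\{0,1\}^E$ and every regular vertex $v$.
\end{corol}

\subsection{Proof of Theorem \ref{thm:fermion}}\label{sec:fermion}

\begin{proof}[Proof of Theorem \ref{thm:fermion}]
Each node first learns a ball of constant radius, which tells it its role in the complex. Each edge prepares its qubit in the state $(|0\rangle+|1\rangle)/\sqrt2$. Each wall triangle $t$ takes one empty mode, with operator $\gamma_t$. The algorithm then has three steps.
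\begin{enumerate}
\item For $\alpha=02,12,01$, in this order, each wall edge $e$ of type $\alpha$ receives the modes of its neighbors $e^+$ and $e^-$. It applies $S_e$ controlled on its qubit, and returns the modes.
\item For each tetrahedron $\sigma$ and each of its six edges $e$, the node $e$ copies its qubit to a fresh qubit by a CNOT gate. It sends the copy to $\sigma$, which is at distance $2$. The node $\sigma$ applies the diagonal gate $\ii^{\epsilon(\sigma)\varphi_\sigma(s)}$ to its six copies and returns them. The edges undo their CNOT gates.
\item Each edge measures $X_e$ and outputs $z_e$. All other nodes output $0$.
\end{enumerate}
The gates of step (1) preserve fermion parity. No mode is requested twice at the same time, since a triangle has one edge of each type. The number of rounds is constant.

Let $\xi$ be the state in which all modes are empty. Before step (3), the state is the vector $\Psi$ of Lemma \ref{lem:measure} with $\xi_s=A(s)\xi$. By Corollary \ref{cor:gauge} and that lemma, the output is correct with probability $1$.
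\end{proof}

\subsection{Proof of Theorem \ref{thm:entangled}}\label{sec:entangled}

The shared state must be fixed before we know which nodes will be neighbors. We therefore provide a substitute for $\ii\gamma_a\gamma_b$ for every pair of identifiers.

Give each identifier $a\in[n]$ a block of $n$ qubits. For $b\in[n]$, let $\Gamma_{a,b}$ be the Pauli operator $Z_1\cdots Z_{b-1}X_b$ on block $a$. For $a<b$, let
\[
\hat S_{ab}=\Gamma_{a,b}\Gamma_{b,a},\qquad \hat S_{ba}=-\hat S_{ab}.
\]
Let $\mathcal B$ be the unital algebra generated by these operators. Let $\mathcal C$ be the algebra generated by $n$ pairwise anticommuting involutions $\gamma_1,\dots,\gamma_n$.

\begin{lem}\label{lem:encode}
There are a unital $*$-homomorphism $\theta:\mathcal B\to\mathcal C$ with $\theta(\hat S_{ab})=\ii\gamma_a\gamma_b$ for all $a\neq b$, and a unit vector $\xi^{(n)}$ on the $n^2$ qubits that is annihilated by every element of $\ker\theta$.
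\end{lem}

\begin{proof}
For fixed $a$, the operators $\Gamma_{a,b}$ pairwise anticommute. Operators on different blocks commute. So the $\hat S_{ab}$ with $a<b$ are involutions. Two of them anticommute if their index pairs share exactly one element, and commute otherwise. The operators $\ii\gamma_a\gamma_b$ satisfy the same relations.

Fix an order on the pairs $a<b$. For a set $F$ of pairs, let $\hat S_F$ be the ordered product of the corresponding generators. These products span $\mathcal B$. Up to phases they are distinct Pauli operators, since $\hat S_F$ flips qubit $b$ of block $a$ exactly when $\{a,b\}\in F$. Hence they form a basis. Define $\theta$ linearly by sending $\hat S_F$ to the corresponding ordered product of the $\ii\gamma_a\gamma_b$. Products and adjoints of basis elements are computed from the relations above, so $\theta$ is a unital $*$-homomorphism. Also $\theta(\hat S_{ba})=-\ii\gamma_a\gamma_b=\ii\gamma_b\gamma_a$.

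The kernel of $\theta$ is a proper two-sided ideal in a finite-dimensional $C^*$-algebra. So it equals $\mathcal B(1-P)$ for a nonzero central projection $P\in\mathcal B$. Take any unit vector $\xi^{(n)}$ in the range of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entangled}]
The shared state consists of $\xi^{(n)}$, with block $a$ in part $a$, and a sufficiently large constant number of EPR pairs for every two identifiers. It depends only on $n$.

Identify each wall triangle with its identifier. Run the algorithm of Section \ref{sec:fermion} with $\hat S_{e^+e^-}$ in place of $S_e$. To apply this operator controlled on the qubit of $e$, the node $e$ lends its qubit to $e^+$, which applies the controlled $\Gamma_{e^+,e^-}$. It then lends the qubit to $e^-$, which applies the controlled $\Gamma_{e^-,e^+}$. If $e^+>e^-$, the node $e$ also applies $Z$ to its qubit.

Let $\hat A(s)\in\mathcal B$ be defined like $A(s)$, with this replacement. Before the measurement, the state is the vector $\Psi$ of Lemma \ref{lem:measure} with $\xi_s=\hat A(s)\xi^{(n)}$. We have $\theta(\hat A(s))=A(s)$. So Corollary \ref{cor:gauge} gives
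\[
\hat A(s^v)-(-1)^{w(v)}\hat A(s)\in\ker\theta
\]
for every regular $v$. By Lemma \ref{lem:encode}, $\xi_{s^v}=(-1)^{w(v)}\xi_s$. Hence the output is correct with probability $1$.

Since degrees are bounded, only constantly many qubits cross each link. They can be teleported with the shared EPR pairs. The only other messages describe balls of constant radius, and they have $O(\log n)$ bits.
\end{proof}

\section{Qubits: Polynomially Many Rounds Are Necessary}\label{sec:lower}

This section proves the following bound.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For every $n$ and every $T$-round qubit algorithm with a separable shared state, there is a connected $n$-node network on which the algorithm solves \WP\ with probability at most
\[
0.99^{\lfloor cn/(T+2)^3\rfloor}.
\]
\end{thm}

Section \ref{sec:parity} proves a parity theorem for symmetric quantum systems with a fixed number of sites. Section \ref{sec:instance} constructs the hard instance. Section \ref{sec:symmetrize} turns an algorithm on that instance into a symmetric system, and Section \ref{sec:final} concludes.

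\subsection{Symmetric systems cannot have odd parity}\label{sec:parity}

Let $\Lambda=\{-12,\dots,12\}^3$. We call its elements \emph{sites}, and measure distances between them in the maximum norm. The \emph{sphere} is the set of sites $p$ with $\|p\|_\infty=10$. Let $G$ be the group of order four generated by the mirror and the half-turn
\[
M(x_1,x_2,x_3)=(x_1,x_2,-x_3),\qquad R(x_1,x_2,x_3)=(-x_1,-x_2,x_3).
\]

\begin{definition}[Symmetric system]\label{def:system}
A \emph{symmetric system} consists of the following.
\begin{enumerate}[(a)]
\item Hilbert spaces $\HH_p$ and unit vectors $\Omega_p\in\HH_p$ for $p\in\Lambda$. We put $\Omega=\bigotimes_p\Omega_p$.
\item Unitaries $u_{g,p}:\HH_p\to\HH_{gp}$ for $g\in G$, with $u_{g,p}\Omega_p=\Omega_{gp}$ and $u_{g,hp}u_{h,p}=u_{gh,p}$. For a $g$-invariant set $X\subseteq\Lambda$, let $g_X$ be the unitary on $\bigotimes_p\HH_p$ that moves each factor $p\in X$ to $gp$ by $u_{g,p}$ and leaves the other factors alone.
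\item Commuting involutions $O_p$, for $p$ in the sphere. Each $O_p$ is supported on the sites within distance $1$ of $p$, and $g_\Lambda O_pg_\Lambda=O_{gp}$ for all $g\in G$.
\end{enumerate}
\end{definition}

Every $g_X$ is an involution that fixes $\Omega$.

\begin{thm}\label{thm:parity}
In every symmetric system, measuring $O=\prod_pO_p$ in the state $\Omega$ gives $+1$ with probability at least $1/50$.
\end{thm}

The proof moves the sign of $O$ from the sphere to its equator, and then from the equator to two antipodal regions. It uses three elementary facts. For $X\subseteq\Lambda$, let $P_X$ be the projector $\bigotimes_{p\notin X}|\Omega_p\rangle\langle\Omega_p|$, tensored with the identity on $X$. A vector \emph{lives on $X$} if it is fixed by $P_X$.

\begin{lem}\label{lem:facts}
In a symmetric system, the following hold.
\begin{enumerate}[(a)]
\item If $\alpha$ lives on $X$, $\beta$ lives on $Y$, and $X\cap Y\subseteq Z$, then $\|(1-P_Z)\alpha\|\le\|\alpha+\beta\|$.
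\item If $Z$ is $g$-invariant and $U,V$ are unitaries supported on $Z$, then for every vector $\alpha$,
\[
\bigl|\langle\alpha,U(g_\Lambda-g_Z)V\alpha\rangle\bigr|\le2\|(1-P_Z)\alpha\|^2.
\]
\item If $F$ is supported on $X$ and $O'$ is a product of some of the $O_p$, then $O'FO'$ is supported on the sites within distance $2$ of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(a).} We have $P_Z\geq P_{X\cap Y}=P_YP_X$. Moreover $(1-P_YP_X)\alpha=(1-P_Y)\alpha=(1-P_Y)(\alpha+\beta)$.

\emph{(b).} We have $g_\Lambda=g_Zg_{\Lambda\setminus Z}$, and $g_{\Lambda\setminus Z}$ fixes $\bigotimes_{p\notin Z}\Omega_p$. So the operator $U(g_\Lambda-g_Z)V$ commutes with $P_Z$ and vanishes on its range. Its norm is at most $2$.

\emph{(c).} A factor of $O'$ whose support misses $X$ commutes with $F$ and with all other factors, so it cancels. Each remaining factor is supported within distance $2$ of $X$.
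\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
Let $\delta$ be the probability of the outcome $+1$. Then
\begin{equation}\label{eq:delta}
\langle\Omega,O\Omega\rangle=-1+2\delta,\qquad\|\Omega+O\Omega\|^2=4\delta .
\end{equation}
Write $O=O_\uparrow O_0O_\downarrow$, where the three factors collect the sites with $p_3>0$, $p_3=0$ and $p_3<0$. For $r\in\{1,3\}$, define the belt
\[
K_r=\{p\in\Lambda:\ |p_3|\le r,\ \max(|p_1|,|p_2|)\ge10-r\}.
\]
It is $G$-invariant. Every $O_p$ with $p_3=0$ is supported on $K_1$.

\smallskip
\noindent\underline{Step 1: from the sphere to the equator.}
Let $\psi=O_\uparrow\Omega$. This vector lives on $\{p_3\ge0,\ \|p\|_\infty\ge9\}$. The vector $O_0O_\downarrow\Omega$ lives on $\{p_3\le1,\ \|p\|_\infty\ge9\}$. The intersection of these sets lies in $K_1$, and $\psi+O_0O_\downarrow\Omega=O_\uparrow(\Omega+O\Omega)$. By \eqref{eq:delta} and Lemma \ref{lem:facts}(a),
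\begin{equation}\label{eq:step1}
\|(1-P_{K_1})\psi\|^2\le4\delta .
\end{equation}

\smallskip
\noindent\underline{Step 2: from the equator to two regions.}
Let $K^+$ consist of the sites of $K_1$ with $p_1>0$, or with $p_1=0$ and $p_2>0$. Let $K^-=K_1\setminus K^+$. Both sets are $M$-invariant. They are exchanged by $R$, because $K_1$ has no site with $p_1=p_2=0$. Split $O_0=O_+O_-$ according to whether $p\in K^+$ or $p\in K^-$. Define
\[
W_\pm=O_\uparrow M_{K^\pm}O_\pm O_\uparrow,\qquad\chi=W_+\Omega .
\]
Conjugation by $R_\Lambda$ fixes $O_\uparrow$, exchanges $O_+$ with $O_-$, and exchanges $M_{K^+}$ with $M_{K^-}$. Hence $R_\Lambda\chi=W_-\Omega$, and
\begin{equation}\label{eq:overlap}
\langle\chi,R_\Lambda\chi\rangle=\langle\Omega,W_+^\dagger W_-\Omega\rangle=\langle\psi,O_+M_{K_1}O_-\psi\rangle .
\end{equation}
The full mirror $M_\Lambda$ commutes with $O_-$, since $M$ fixes every site with $p_3=0$. It also maps $\psi$ to $O_\downarrow\Omega$. Therefore
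\[
\langle\psi,O_+M_\Lambda O_-\psi\rangle=\langle\Omega,O_\uparrow O_0O_\downarrow\Omega\rangle=-1+2\delta .
\]
By \eqref{eq:step1} and Lemma \ref{lem:facts}(b), this differs from \eqref{eq:overlap} by at most $8\delta$. The left-hand side of \eqref{eq:overlap} is real, so
\begin{equation}\label{eq:chi}
\langle\chi,R_\Lambda\chi\rangle\le-1+10\delta,\qquad\|\chi+R_\Lambda\chi\|^2\le20\delta .
\end{equation}

The operator $M_{K^+}O_+$ is supported on $K_1\cap\{p_1\ge-1\}$. By Lemma \ref{lem:facts}(c), $\chi$ lives on $K_3\cap\{p_1\ge-3\}$. Hence $R_\Lambda\chi$ lives on $K_3\cap\{p_1\le3\}$. Let $J=K_3\cap\{|p_1|\le3\}$, which is $R$-invariant. By \eqref{eq:chi} and Lemma \ref{lem:facts}(a), we have $\|(1-P_J)\chi\|^2\le20\delta$. Then Lemma \ref{lem:facts}(b) gives
\begin{equation}\label{eq:step2}
\langle\chi,R_J\chi\rangle\le-1+10\delta+40\delta=-1+50\delta .
\end{equation}

\smallskip
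\noindent\underline{Step 3: positivity of the swap.}
Every site of $J$ has $|p_2|\ge7$. So $J$ is the disjoint union of $J_1=J\cap\{p_2\ge7\}$ and $J_2=J\cap\{p_2\le-7\}$, and $R$ exchanges these sets.

Let $F_1$ and $F_2$ be operators supported on $J_1$ and $J_2$. The operator $W_+^\dagger F_1W_+$ is obtained from $F_1$ by conjugating with $O_\uparrow$, then with $M_{K^+}$, and then with $O_+O_\uparrow$. The first and third conjugations enlarge the support by distance at most $2$ each. The second does not change the second coordinate of any site. Hence $W_+^\dagger F_1W_+$ is supported on $\{p_2\ge3\}$. In the same way, $W_+^\dagger F_2W_+$ is supported on $\{p_2\le-3\}$. Since $\Omega$ is a product vector,
\[
\langle\chi,F_1F_2\chi\rangle=\langle\chi,F_1\chi\rangle\langle\chi,F_2\chi\rangle .
\]
So the reduced state of $\chi$ on $J$ is exactly a product $\rho_1\otimes\rho_2$.

Let $u=\bigotimes_{p\in J_1}u_{R,p}$, which maps the space of $J_1$ to that of $J_2$. On these two spaces, $R_J$ acts by $x\otimes y\mapsto u^\dagger y\otimes ux$. Therefore
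\[
\langle\chi,R_J\chi\rangle=\tr(\rho_1\,u^\dagger\rho_2u)\ge0 .
\]
Together with \eqref{eq:step2}, this gives $\delta\ge1/50$.
\end{proof}

\begin{rem}
The last inequality has no analogue for fermions. Exchanging two regions that each hold one fermion multiplies the state by $-1$.
\end{rem}

\subsection{The hard instance}\label{sec:instance}

The instance is the barycentric subdivision of a cubical grid. Its upper and lower halves are oriented as mirror images of each other.

\begin{definition}[The cube $Q_b$]
Let $b\ge2$ be an integer. The vertices of $Q_b$ are the points $x\in\Z^3$ with $\|x\|_\infty\le12b$. The color of $x$ is its number of odd coordinates. A tetrahedron is a sequence $\sigma=(x^0,x^1,x^2,x^3)$ of vertices in which $x^j$ has color $j$ and each step $x^j-x^{j-1}$ is a signed standard basis vector. Its sign is
\[
\epsilon(\sigma)=\det(x^1-x^0,\ x^2-x^1,\ x^3-x^2)\cdot\sgn(x^3_3),
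\]
where $x^3_3$ is the third coordinate of $x^3$, an odd number. The nodes of $Q_b$ are the nonempty subsets of tetrahedra. The type of a node is its set of colors, and all nodes other than tetrahedra have sign $+1$. Two nodes are linked if one is obtained from the other by deleting a vertex.
\end{definition}

The graph $Q_b$ is connected and has $N_b=O(b^3)$ nodes, all of which are simplices. A vertex lies in at most $26$ edges, an edge in at most $8$ triangles, and a triangle in at most $2$ tetrahedra. So the maximum degree is $26$. Let $\Sigma$ be the set of edges that have exactly one endpoint $x$ with $\|x\|_\infty\le10b$.

\begin{lem}\label{lem:instance}
The group $G$ acts on $Q_b$ by automorphisms that preserve the inputs. Every correct output on $Q_b$ satisfies $\sum_{e\in\Sigma}z_e\equiv1\pmod2$.
\end{lem}

\begin{proof}
Both $M$ and $R$ preserve colors. The map $R$ preserves both factors of $\epsilon(\sigma)$, and $M$ negates both. This proves the first claim.

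A triangle in the boundary of the cube lies in one tetrahedron, so it has weight $\pm1$ and is not a wall triangle. Any other triangle $t$ lies in exactly two tetrahedra. According to whether the color missing from $t$ is $0$, $1$, $2$ or $3$, one passes between them by negating the first step, exchanging the first two steps, exchanging the last two steps, or negating the last step. In each case the determinant changes sign. The factor $\sgn(x^3_3)$ changes exactly when $t$ lies in the plane $x_3=0$. Thus $\mu(t)=0$ if $t$ is not in this plane. If $t=(x^0,x^1,x^2)$ is in the plane, then
\[
\mu(t)=2\det\bigl(x^1-x^0,\ x^2-x^1,\ (0,0,1)\bigr)=\pm2 .
\]
So the wall triangles are exactly the triangles in the plane.

By the same argument in two dimensions, every edge in the plane that is not in the boundary lies in exactly two wall triangles, of opposite weights. An interior vertex of the plane is surrounded by a cycle of $8$, $4$ or $8$ wall triangles, according to whether its color is $0$, $1$ or $2$. Hence every vertex $x$ with $\|x\|_\infty\le10b$ is regular, and it has $w(x)=1$ exactly when $x_3=0$.

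Sum \eqref{eq:constraint} over these vertices. An edge with both endpoints among them is counted twice. So $\sum_{e\in\Sigma}z_e\equiv(20b+1)^2\equiv1\pmod 2$.
\end{proof}

\subsection{From algorithms to symmetric systems}\label{sec:symmetrize}

Identifiers and ports break the symmetry of $Q_b$. We restore it by choosing them at random, independently in each of a constant number of blocks. Put $q=50\cdot25^6$.

In the next lemma, an algorithm designed for $n$ nodes is run on $Q_b$ alone. This makes sense for any assignment of identifiers from $[n]$, even one with repetitions, because the operations of a node depend only on $n$ and on its own data.

\begin{lem}\label{lem:onecube}
Fix a $T$-round qubit algorithm for $n$ nodes, and let $b=T+2$. Let $I\subseteq[n]$ have size $qN_b$. There is a distribution of port numberings of $Q_b$ and of distinct identifiers from $I$, depending only on $b$ and $I$, under which the algorithm outputs $\sum_{e\in\Sigma}z_e\equiv0\pmod 2$ with probability at least $1/100$.
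\end{lem}

\begin{proof}
\emph{Blocks.} Assign each node to a site as follows. Divide its barycenter by $b$, and round each coordinate to the nearest integer, with ties rounded toward zero. The nodes assigned to $p\in\Lambda$ form \emph{block $p$}. This assignment commutes with $G$.

Linked nodes have barycenters at distance at most $1$ in the maximum norm. Since $T<b$, nodes at graph distance at most $T$ lie in blocks at distance at most $1$. The barycenter of an edge of $\Sigma$ has norm $10b+\frac12$, so its block belongs to the sphere.

\emph{Random data.} Split $I$ into $q$ \emph{palettes} of size $N_b$. Let $D_p$ be the finite set of all choices of a palette, an injection of block $p$ into that palette, and a port numbering at each node of block $p$. Choose an element of each $D_p$ uniformly and independently. Two different blocks choose the same palette with probability at most $\binom{25^3}{2}/q\le1/100$ in total. If this does not happen, all identifiers are distinct.

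\emph{The symmetric system.} Index the port registers by ordered pairs $(\sigma,\sigma')$ of linked nodes, where $\sigma$ is the owner. Let $\HH_p$ be the tensor product of a \emph{data register} $\mathbb C^{D_p}$ with all registers owned by nodes of block $p$. Let $\Omega_p$ be the uniform superposition over $D_p$, tensored with $|0\rangle$ on every other register.

An element $g\in G$ transports identifiers and ports from block $p$ to block $gp$, which gives a bijection $D_p\to D_{gp}$. Let $u_{g,p}$ apply this bijection, move the work register of $\sigma$ to that of $g\sigma$, and move the register $(\sigma,\sigma')$ to $(g\sigma,g\sigma')$. These unitaries satisfy Definition \ref{def:system}(b).

Run the algorithm with each operation of a node controlled on the data register of its block. That register specifies the identifier of the node and which of its registers belongs to which port. Let $Y_e$ be the observable of the edge $e$, pulled back to the start. It is block diagonal with respect to the data registers, and for each value of the data it is the observable of the ordinary run with that data. Consequently the $Y_e$ are commuting involutions, and their joint distribution in the state $\Omega$ is that of the signs $(-1)^{z_e}$ under the random data. By the light cone property, $Y_e$ is supported on the blocks within distance $1$ of the block of $e$.

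By Lemma \ref{lem:instance}, $g$ preserves inputs and degrees. So conjugation by $g_\Lambda$ takes each controlled operation of $\sigma$ to the corresponding operation of $g\sigma$, and permutes the swaps of each round. Hence $g_\Lambda Y_eg_\Lambda=Y_{ge}$. For $p$ in the sphere, let $O_p$ be the product of the $Y_e$ over the edges of $\Sigma$ in block $p$. Since $\Sigma$ is $G$-invariant, Definition \ref{def:system}(c) holds.

By Theorem \ref{thm:parity}, $\sum_{e\in\Sigma}z_e$ is even with probability at least $1/50$. Now condition the data on the event that all blocks choose different palettes. The probability of an even sum is then at least $1/50-1/100=1/100$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:lower}, \ref{thm:main1} and \ref{thm:main2}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $b=T+2$ and $k=\lfloor n/(qN_b)\rfloor$. Since $N_b=O(b^3)$, we have $k\geq\lfloor cn/(T+2)^3\rfloor$ for an absolute constant $c>0$. It suffices to prove the bound $0.99^k$, and we may assume that $k\ge1$.

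Take $k$ copies of $Q_b$. Arrange the remaining $n-kN_b\ge k$ nodes in a path, and give them the empty type. Link the $j$-th node of the path to a corner vertex of the $j$-th copy, for $j\in[k]$. A corner vertex has degree $7$ in $Q_b$, so the resulting graph is connected and has maximum degree $26$. The new nodes are not simplices, and they change no constraint.

Choose disjoint sets $I_1,\dots,I_k\subseteq[n]$ of size $qN_b$. Draw the identifiers and ports of copy $j$ from the distribution of Lemma \ref{lem:onecube} for $I_j$, independently for different $j$. The new link at a corner takes the last port. The path receives the unused identifiers and arbitrary ports. This distribution of networks depends only on $n$ and $T$.

Condition on one term of the separable mixture, so that the algorithm becomes an ordinary qubit algorithm. Let $\Sigma_j$ be the set $\Sigma$ of copy $j$. The nodes within distance $T$ of $\Sigma_j$ belong to copy $j$ and have barycenters of norm less than $11b$. In particular, they include no corner. By the light cone property, the outputs on $\Sigma_1,\dots,\Sigma_k$ are independent, and each has the same distribution as on an isolated copy.

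By Lemma \ref{lem:instance}, a correct output has odd parity on every $\Sigma_j$. By Lemma \ref{lem:onecube}, this has probability at most $0.99^k$. The bound is preserved when we average over the terms of the mixture. Hence it holds for at least one network in the support of the distribution.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
The upper bounds are Theorems \ref{thm:entangled} and \ref{thm:fermion}. Suppose that a $T$-round qubit algorithm with a separable shared state succeeds with probability at least $\varepsilon$. By Theorem \ref{thm:lower},
\[
\frac{cn}{(T+2)^3}\le1+100\ln\frac1\varepsilon .
\]
For fixed $\varepsilon$, this gives $T=\Omega(n^{1/3})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akbari} A.~Akbari, X.~Coiteux-Roy, F.~d'Amore, F.~Le~Gall, H.~Lievonen, D.~Melnyk, A.~Modanese, S.~Pai, M.-O.~Renou, V.~Rozho\v{n} and J.~Suomela. Online locality meets distributed quantum computing. STOC 2025. arXiv:2403.01903.

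\bibitem{BCD} A.~Balliu, F.~Casagrande, F.~d'Amore, M.~Equi, B.~Keller, H.~Lievonen, D.~Olivetti, G.~Schmid and J.~Suomela. Distributed quantum advantage in locally checkable labeling problems. SODA 2026. arXiv:2504.05191.

\bibitem{BGK} A.~Balliu, M.~Ghaffari, F.~Kuhn, A.~Modanese, D.~Olivetti, M.~Rabie, J.~Suomela and J.~Uitto. Shared randomness helps with local distributed problems. arXiv:2407.05445, 2024.

\bibitem{BK} S.~Bravyi and A.~Kitaev. Fermionic quantum computation. \emph{Annals of Physics} 298, 2002.

\bibitem{CKR} Y.-A.~Chen, A.~Kapustin and Dj.~Radi\v{c}evi\'c. Exact bosonization in two spatial dimensions and a new class of lattice gauge theories. \emph{Annals of Physics} 393, 2018.

\bibitem{CFG} X.~Coiteux-Roy, M.~Flin, C.~de~Gois, M.-O.~Renou, J.~Suomela and I.~Veeren. Distributed quantum algorithms cannot color cycles with probability 1. arXiv:2608.11720, 2026.

\bibitem{EN} D.~V.~Else and C.~Nayak. Classifying symmetry-protected topological phases through the anomalous action of the symmetry on the edge. \emph{Physical Review B} 90, 2014.

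\bibitem{FLS} M.~Flin, L.~Li and J.~Suomela. Quantum advantage for distributed symmetry breaking. arXiv:2609.26788, 2026.

\bibitem{GK} D.~Gaiotto and A.~Kapustin. Spin TQFTs and fermionic phases of matter. \emph{International Journal of Modern Physics A} 31, 2016.

\bibitem{GKM} C.~Gavoille, A.~Kosowski and M.~Markiewicz. What can be observed locally? Round-based models for quantum distributed computing. DISC 2009.

\bibitem{GiW} L.~Gioia and C.~Wang. Nonzero momentum requires long-range entanglement. \emph{Physical Review X} 12, 2022.

\bibitem{GW} Z.-C.~Gu and X.-G.~Wen. Symmetry-protected topological orders for interacting fermions: fermionic topological nonlinear $\sigma$ models and a special group supercohomology theory. \emph{Physical Review B} 90, 2014.

\bibitem{GL} T.~Gur and L.~Li. Impossibility of one-way one-round quantum 4-coloring via matrix-space stability. arXiv:2609.09091, 2026.

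\bibitem{LNR} F.~Le~Gall, H.~Nishimura and A.~Rosmanis. Quantum advantage for the LOCAL model in distributed computing. STACS 2019.

\bibitem{Linial} N.~Linial. Locality in distributed graph algorithms. \emph{SIAM Journal on Computing} 21, 1992.

\bibitem{MK} F.~Moradi~Kalarde, S.~Boreiri, X.~Xu, L.~Tendick, S.~Beigi, P.~Perinotti, T.~Guaita and M.-O.~Renou. Fermions are fundamentally more nonlocal than bosons. arXiv:2606.12363, 2026.

\bibitem{NS} M.~Naor and L.~Stockmeyer. What can be computed locally? \emph{SIAM Journal on Computing} 24, 1995.

\bibitem{SBMW} K.~Setia, S.~Bravyi, A.~Mezzacapo and J.~D.~Whitfield. Superfast encodings for fermionic quantum simulation. \emph{Physical Review Research} 1, 2019.

\bibitem{Steenrod} N.~E.~Steenrod. Products of cocycles and extensions of mappings. \emph{Annals of Mathematics} 48, 1947.

\bibitem{TW} L.~Tsui and X.-G.~Wen. Lattice models that realize $\mathbb Z_n$-1-symmetry protected topological states for even $n$. arXiv:1908.02613, 2019.

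\end{thebibliography}

\end{document}
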